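\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cP}{\mathscr{P}}

\title[Extremal martingales of multi-type GW processes]{Extremal martingales of multi-type Galton-Watson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find all the martingales that can be obtained by penalizing a non-critical multi-type Galton-Watson process by a function of its current generation. Equivalently, we compute its minimal space-time Martin boundary. The offspring distributions have full support and regular light tails, Poisson and linear-fractional ones being examples. Apart from two classical martingales, the extremal ones are in bijection with the pairs made of a positive number and of a backward orbit of the generating function in the boundary of the basin of attraction of the extinction probability. The associated trees are inhomogeneous Galton-Watson trees conditioned on a finite-dimensional martingale limit. With one type there is only one such orbit. With two types the orbits can already form an arc, or carry chaotic dynamics.
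\end{abstract}

\maketitle

\section{Introduction}

Consider a Galton-Watson process (GW) $(Z_n)_{n\ge0}$ with $d$ types. It starts from one individual of type $1$, which we write $Z_0=\be$, and an individual of type $i$ has offspring vector $k\in\N^d$ with probability $q^i_k$. We write $f=(f^1,\dots,f^d)$ for the generating function, $f_n$ for its iterates and $\kappa$ for the vector of extinction probabilities. Let $\gamma$ be the Perron eigenvalue of $f'(\kappa)$ and $u$ a positive right eigenvector. See \cite{AN} for the general theory.

A nonnegative function $h$ on $\{(0,\be)\}\cup(\N^*\times\N^d)$ is \emph{harmonic} if $h(n,Z_n)$ is a martingale. It is \emph{extremal} if it is non-zero and every smaller harmonic function is proportional to it. When $h(0,\be)=1$, the martingale defines a new law for the genealogical tree. With the notation $s^z=\prod_i s_i^{z_i}$, the two classical examples are
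\begin{equation}\label{eq:classical}
h^\emptyset(n,z)=\kappa^{z-\be},\qquad h^0(n,z)=\gamma^{-n}\sum_{i=1}^d\frac{u_i\,z_i}{u_1\,\kappa_i}\,\kappa^{z}.
\end{equation}
The first gives the tree conditioned on extinction, and the second gives Kesten's tree, with its single infinite spine.

The penalization method of Roynette, Vallois and Yor \cite{RVY} looks for further martingales by choosing a weight $\varphi\ge0$ and computing
\begin{equation}\label{eq:penal}
\lim_{m\to+\infty}\frac{\E[\un_{\Lambda_n}\varphi(m,Z_m)]}{\E[\varphi(m,Z_m)]}
\end{equation}
for the events $\Lambda_n$ that depend on the first $n$ generations. Abraham and Debs \cite{ADe} applied it to one-type GW with weights of the form polynomial times exponential, and found trees with several distinguished spines. Marked trees are treated in \cite{ABDe}. If the limit \eqref{eq:penal} exists for all $n$ and $\Lambda_n$, it is a probability measure in $\Lambda_n$ (by Schur's theorem), so it equals $\E[\un_{\Lambda_n}h(n,Z_n)]$ for a harmonic $h$. Conversely, every harmonic $h$ with $h(0,\be)=1$ arises in this way, from $\varphi=h$. To know everything that penalization can produce is therefore to know the extremal harmonic functions, that is, the minimal space-time Martin boundary.

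For one type, this problem goes back to Athreya and Ney \cite{AN70}. Conditioning a super-critical GW on the value of its martingale limit gives a half-line of extremal functions \cite{AN70,Lo}. Overbeck \cite{Ov} computed the boundary of some continuous-time branching processes. In discrete time, complete descriptions were obtained for geometric offspring by Abraham, Bouaziz and Delmas \cite{ABD}, and for bounded super-critical offspring by Abraham and Delmas \cite{AD}. For several types, particular conditionings are studied in \cite{Pe,ADG} and lower deviations in \cite{Tan}. Kaimanovich and Woess \cite{KW} raise the question of the tail and Poisson boundaries, which correspond to bounded harmonic functions. We know of no description of the Martin boundary of an irreducible GW with $d\ge2$ types.

We give such a description under two assumptions. We write $|\cdot|$ for the $\ell^1$ norm.
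\begin{itemize}
\item[(H1)] All the $q^i_k$ are positive, and there are constants $c,C>0$ and a non-decreasing function $J\ge1$ such that, for every $i$,
\[
q^i_k\ge e^{-C|k|J(|k|)}\quad(k\neq0),\qquad \sum_{k\ne0}q^i_k\,e^{c|k|J(|k|)}<+\infty .
\]
\item[(H2)] The process is not critical, and $f$ is finite on a neighbourhood of
\[
\cK=\{s\ge\kappa,\ \sup\nolimits_n|f_n(s)|<+\infty\}.
\]
\end{itemize}
The condition on $\cK$ holds as soon as the set where $f$ is finite is open in $\R_+^d$. Thus Poisson offspring with any positive non-critical mean matrix are covered, with $J(r)=1+\log r$. So are non-critical linear-fractional offspring with positive parameters, with $J=1$.

The answer involves the \emph{separatrix} of $f$ and the set of its backward orbits:
\[
\cS=\{s\in\cK,\ f_n(s)\not\to\kappa\},\qquad
\widehat\cS=\{(s_n)_{n\ge0}\in\cS^{\N},\ f(s_{n+1})=s_n\ \text{for all }n\}.
\]
The set $\cS$ is homeomorphic to a simplex of dimension $d-1$. For $s\in\widehat\cS$, the martingale $s_n^{Z_n}$ turns the tree into an inhomogeneous GW tree. In this tree, count by type the individuals of generation $n$ that have an infinite line of descent, and let $W$ collect the limits of all the $L^2$-bounded martingales that are linear in these counts. The vector $W$ has dimension between $1$ and $d$. We define $h^{s,\theta}$ by conditioning this tree on $W=w_\theta$, where $(w_\theta)_{\theta>0}$ is an explicit half-line; see Definition \ref{def:new}.

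\begin{theo}\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}. The extremal harmonic functions with $h(0,\be)=1$ are exactly
\begin{itemize}
\item the two functions $h^\emptyset$ and $h^0$;
\item the functions $h^{s,\theta}$, for $s\in\widehat\cS$ and $\theta\in(0,+\infty)$.
\end{itemize}
These functions are pairwise distinct. Hence the martingales that arise as limits in \eqref{eq:penal} are exactly their mixtures, and the mixing measure is unique.
\end{theo}

For $d=1$, the set $\widehat\cS$ is a point and the list reduces to the classical one. The multi-spine martingales of \cite{ADe} are then mixtures over $\theta$. For $d\ge2$ the picture is different, as we show in Section \ref{sec:examples}.
\begin{itemize}
\item For a symmetric two-type Poisson GW whose second eigenvalue has modulus larger than $1$, the set $\widehat\cS$ is an arc, so the boundary has two parameters. This happens even when the only $L^2$-bounded linear martingale is the Perron one.
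\item Every continuous map of the simplex is a uniform limit of maps conjugate to the restriction of some $f$ to $\cS$. With two types, the shift on $\widehat\cS$ can have arbitrarily large entropy.
\end{itemize}
We do not treat critical processes, bounded offspring or heavy tails, and we do not describe the non-minimal points of the Martin compactification.

The proof attaches to each population vector a point of $\cS$ at which this vector is normal to $\cS$ in logarithmic coordinates, and tilts the process accordingly. This idea is modelled on Ney and Spitzer's treatment of random walks \cite{NS}. Here the tilt moves with time, along an orbit that need not converge, so all our estimates have to be uniform over orbits. The reduction to infinite lines of descent is classical \cite[Section I.12]{AN}, and our Fourier estimates are in the spirit of Dubuc and Seneta \cite{DS}.

Section \ref{sec:not} introduces the backbone, the separatrix and the tilted processes. Section \ref{sec:standard} characterizes $h^0$, and Section \ref{sec:local} contains the local estimates. In Section \ref{sec:new} we construct the functions $h^{s,\theta}$ and prove that they are extremal and distinct. In Section \ref{sec:all} we prove that there are no others. The examples and an appendix with a combinatorial lemma close the paper.

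\section{Notations}\label{sec:not}

We assume (H1) and (H2) throughout. Populations are row vectors, $(\be_i)$ is the canonical basis, $\be=\be_1$, and $\|\cdot\|$ is the Euclidean norm. Inequalities, integer parts and logarithms of vectors are taken coordinatewise. The positive constants $c,C$ may change from line to line, and depend only on $q$ unless stated otherwise. We write $A\asymp B$ for $cB\le A\le CB$.

\subsection{The backbone}

Set
\[
F(x)=f(\kappa+x)-\kappa,\qquad F^i(x)=\sum_{k\neq0}\alpha^i_kx^k,
\]
so that $\alpha^i_k\ge q^i_k>0$. We have $\gamma<1$. This is the definition in the sub-critical case, and it follows from $F'(0)(\un-\kappa)<F(\un-\kappa)=\un-\kappa$ in the super-critical case.

Let $\Pi_n(k,l)$ be the coefficient of $x^l$ in $F_n(x)^k$. It vanishes if $|l|<|k|$. A \emph{forest of height $n$} is a plane forest, cut at height $n$, in which every vertex below that height has a child. If the vertices have types, we share each $\alpha^i_k$ equally among the orderings of the children, and call \emph{weight} of the forest the product of these numbers over the vertices below height $n$. Then $\Pi_n(k,l)$ is the total weight of the forests with given roots of types $k$ and with last generation $l$.

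We say that $g\ge0$ is \emph{$F$-harmonic} if $g(n,k)=\sum_l\Pi_1(k,l)g(n+1,l)$. At time $0$ we only consider $k\in\{0,\be\}$.

\begin{lem}\label{lem:backbone}
The formula
\begin{equation}\label{eq:hg}
h(n,z)=\sum_{k\le z}\binom zk\kappa^{z-k}g(n,k),\qquad \binom zk=\prod_i\binom{z_i}{k_i},
\end{equation}
is a linear bijection from the $F$-harmonic functions onto the harmonic functions.
\end{lem}

\begin{proof}
Comparing the coefficients of $x^l$ in $f(\kappa+x)^z=(\kappa+F(x))^z$ gives
\[
\E\Big[\binom{Z_{n+1}}l\kappa^{Z_{n+1}-l}\Bigm|Z_n=z\Big]=\sum_{k\le z}\binom zk\kappa^{z-k}\Pi_1(k,l).
\]
The system \eqref{eq:hg} is triangular. So, if $g\ge0$ and $h$ are related by \eqref{eq:hg} and $g(0,0)=g(1,0)$, then $h$ is harmonic if and only if $g$ is $F$-harmonic.

It remains to find $g\ge0$ for a given harmonic $h$. Start from $k$ individuals at time $n$, and let $g_M(n,k)$ be the expectation of $h(M,Z_M)$ on the event that each of them has descendants at time $M$. Then $h(n,z)=\sum_k\binom zkf_{M-n}(0)^{z-k}g_M(n,k)$. As $g_M$ is non-increasing in $M$, we may take $g=\lim g_M$.
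\end{proof}

The function $h^\emptyset$ corresponds to a multiple of $\un_{k=0}$, which is extremal. Every other extremal $g$ vanishes at $k=0$. So we have to find the extreme points of the convex set $\cG$ of $F$-harmonic functions with $g(\cdot,0)=0$ and $g(0,\be)=1$.

\subsection{The separatrix}

Let $\Sigma=\cS-\kappa$ and $\cP=\{y\in\R_+^d,\ |y|=1\}$. For $x\in\Sigma$, let $A(x)$ be the mean matrix of the offspring distributions
\[
\bar q^{\,i}_x(k)=\alpha^i_kx^k/F^i(x),\qquad k\ne0 .
\]
We shall use Birkhoff's theorem \cite{Bi}: matrices with entries in $[c,C]$ contract Hilbert's projective metric by a uniform factor. In particular, if $(A_l)_{l\ge0}$ are such matrices, all the nonnegative solutions of $\lambda_l=A_l\lambda_{l+1}$ are proportional.

\begin{lem}\label{lem:sigma}
The set $\Sigma$ is compact, it meets every half-line of $\R_+^d$ issued from $0$ exactly once, and $F(\Sigma)\subset\Sigma\cap[c,C]^d$. Uniformly in $x\in\Sigma$, the laws $\bar q^{\,i}_x$ have a bounded exponential moment and give mass at least $c$ to $\{|k|\ge2\}$, and $A(x)_{ij}\asymp x_j$.

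There is a continuous map $\nu$ from $\Sigma$ onto $\cP$ such that $\nu(x)_j\asymp x_j$ and $\nu(F(x))A(x)$ is proportional to $\nu(x)$.
\end{lem}

\begin{proof}
As $|F(x)|\ge c|x|^2$, we have $\cK-\kappa=\{x,\ |F_n(x)|\le1/c\text{ for all }n\}$. This set is compact, since the $F_n$ are lower semi-continuous. By (H2), $F$ is smooth near it. The basin $\{F_n\to0\}$ is then open in $\R^d_+$, and it contains $0$ in its interior because $\gamma<1$. So $\Sigma$ is compact, avoids $0$ and is stable under $F$. The uniform bounds follow by compactness.

On each half-line, the last point of $\cK-\kappa$ is not in the basin, so it lies in $\Sigma$. Jensen's inequality gives $F(tx)\ge t^{1+c}F(x)$ for $x\in\Sigma$ and $t>1$. Hence $F_n(tx)\ge t^{(1+c)^n}F_n(x)$ is unbounded, and the half-line contains no other point of $\Sigma$.

By Birkhoff's theorem, the direction of $\un A(F_n(x))\cdots A(F(x))A(x)$ converges uniformly on $\Sigma$. Its limit $\nu(x)$ is continuous and has the two stated properties. Radial projection identifies $\Sigma$ with $\cP$, and $\nu$ then maps every face of $\cP$ into itself. Such a map is onto, by Brouwer's theorem.
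\end{proof}

\subsection{Tilted processes}

An \emph{orbit} is a sequence $x=(x_l)_{-\infty<l\le n}$ in $\Sigma$ with $x_l=F(x_{l+1})$. We allow $n=+\infty$, and $s_l=\kappa+x_l$ identifies the infinite orbits with $\widehat\cS$. We set $A_l=A(x_{l+1})$ and $A_{l,m}=A_l\cdots A_{m-1}$.

A \emph{profile} along $x$ is a sequence $b_l=\theta\rho_l\nu(x_l)$ such that $b_{l+1}=b_lA_l$, with $\theta>0$ and $\rho_0=1$. The numbers $\rho_l$ depend only on $x$. Since $\nu$ is onto, for every $n$ and $a\in\N^d\setminus\{0\}$ there are an orbit ending at time $n$ and a profile with $b_n=a$. We then say that $(x,b)$ is \emph{adapted} to $(n,a)$. In this case $x_{n,j}\asymp a_j/|a|$.

The rows of $A_l$ are comparable and have sums in $[1+c,C]$. Therefore
\begin{equation}\label{eq:rho}
1+c\le\rho_{l+1}/\rho_l\le C,\qquad A_{l,m}\un\asymp(\rho_m/\rho_l)\un\quad(l\le m).
\end{equation}

Under $\P^x_{m,k}$, or simply $\P_{m,k}$, let $(N_l)$ be the inhomogeneous GW that starts from $N_m=k$ and in which generation $l$ reproduces with the laws $\bar q^{\,i}_{x_{l+1}}$. Then $|N_l|$ is non-decreasing, and
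\begin{equation}\label{eq:tilt}
\P^x_{m,k}(N_n=a)=\Pi_{n-m}(k,a)\,x_n^a/x_m^k .
\end{equation}
Since there is always one child, and there are at least two with probability at least $c$, the one-step generating functions $G_l$ satisfy
\begin{equation}\label{eq:contract}
|z|_\infty\le t\le1\ \Longrightarrow\ |G_l(z)|_\infty\le t\,(1-c(1-t)).
\end{equation}
We write $\Psi_l(\psi)=\log G_l(e^\psi)$ for the cumulant generating functions.

\begin{lem}\label{lem:moments}
For every orbit and $m\le l\le n$,
\[
\E_{m,\be_i}\big[e^{c|N_n|\rho_m/\rho_n}\big]\le2,\qquad
\E_{m,\be_i}\big[e^{-|N_n|\rho_l/\rho_n}\big]\le(1-c)^{l-m+1}.
\]
\end{lem}

\begin{proof}
Let $\psi_n=\eta(\rho_m/\rho_n)\un$ and $\psi_l=\Psi_l(\psi_{l+1})$. Near $0$ we have $\Psi_l(\psi)\le A_l\psi+C|\psi|^2\un$. So, as long as the $\psi_j$ with $j>l$ are small, \eqref{eq:rho} gives
\[
|\psi_l|\le C\eta\frac{\rho_m}{\rho_l}+C\sum_{j>l}\frac{\rho_j}{\rho_l}|\psi_j|^2 .
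\]
For $\eta$ small, backward induction yields $|\psi_l|\le2C\eta\rho_m/\rho_l$, and the first bound follows. Under $\P_{l,\be_i}$, the variable $|N_n|\rho_l/\rho_n$ thus has bounded variance and mean at least $c$. This proves the second bound for $m=l$, and \eqref{eq:contract} extends it to $m<l$.
\end{proof}

\subsection{Martin kernels}

For $g\in\cG$, let $\Q_g$ be the law of the Markov chain $(N_n)$ started from $\be$ with transitions $\Pi_1(k,l)g(n+1,l)/g(n,k)$. For $m<n$, the Martin kernel is
\begin{equation}\label{eq:kernel}
M_{n,a}(m,k)=\frac{\Pi_{n-m}(k,a)}{\Pi_n(\be,a)}=\frac{x_m^k}{x_{0,1}}\,\frac{\P^x_{m,k}(N_n=a)}{\P^x_{0,\be}(N_n=a)},
\end{equation}
where $x$ is any orbit with $x_n^a>0$. Given $N_n=a$, the path up to time $n$ has the same law under $\Q_g$ and under $\P^x_{0,\be}$.

By \eqref{eq:tilt}, the general theory of \cite{Dy} and \cite[Chapter 10]{KSK} applies to $\cG$. We use the following facts.
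\begin{itemize}
\item $\Q_g$-a.s., $M_{n,N_n}$ converges pointwise to a random extreme point $g_\infty$ of $\cG$.
\item The law of $g_\infty$ is the unique probability measure on the extreme points with barycentre $g$.
\item If $g$ is extremal, then $g_\infty=g$ a.s.\ and the tail $\sigma$-field is trivial under $\Q_g$.
\end{itemize}
We call $g$ \emph{expanding} if $|N_n|\to+\infty$, $\Q_g$-a.s.

\section{Standard limiting martingales}\label{sec:standard}

\begin{prop}\label{prop:kesten}
The only extreme point of $\cG$ that is not expanding is the function $g^0$ supported by $\{|k|=1\}$ with $g^0(n,\be_i)=\gamma^{-n}u_i/u_1$. It corresponds to $h^0$.
\end{prop}

\begin{proof}
By Birkhoff's theorem, $g^0$ is the only element of $\cG$ supported by $\{|k|=1\}$. In particular it is extremal.

Let $g$ be extremal and not expanding. Then $\lim|N_n|$ is a.s.\ equal to a finite constant $p$. So $g$ vanishes for $|k|>p$, and $g(m,k)>0$ for some $m$ and $|k|=p$. Let $g^*_n=\max_{|l|=p}g(n,l)$. Following a single line and branching at the last step gives $1=g(0,\be)\ge c\gamma^ng_n^*$, with $c$ depending on $p$. On the other hand,
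\[
g(m,k)\le\big(F'(0)^{n-m}\un\big)^k\,g_n^*=O(\gamma^{pn}g_n^*)=O(\gamma^{(p-1)n}).
\]
Letting $n\to+\infty$ shows that $p=1$.
\end{proof}

\section{Local estimates}\label{sec:local}

An orbit ending at time $n$ is \emph{$\varepsilon$-interior} if $x_n\ge\varepsilon\un$. We take $\varepsilon$ so small that the restrictions of infinite orbits are $\varepsilon$-interior. In this section all the orbits are $\varepsilon$-interior and the constants may depend on $\varepsilon$. The covariance forms $B_l=(B_l^i)_{i\le d}$ of the offspring laws then satisfy $B^i_l(\xi)\asymp\|\xi\|^2$.

For $\xi\in\R^d$ and $m\le n$, set
\[
\lambda_l=A_{l,n}\xi,\qquad V_m(\xi)=V_{m,n}(\xi)=\sum_{l=m}^n\frac{\rho_l}{\rho_m}\|\lambda_l\|^2,\qquad\Delta_m=\sqrt{\det V_m}.
\]
We have $V_n(\xi)=\|\xi\|^2$ and, for some constant $C_0$,
\begin{equation}\label{eq:V}
(\rho_l/\rho_m)V_l\le V_m\le C_0^{\,l-m}V_l\qquad(m\le l\le n).
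\end{equation}
Under $\P_{m,\be_i}$, the variable $N_n\cdot\xi$ has mean $\lambda_{m,i}$. We denote its variance by $v_{m,i}$ and its characteristic function at $1$ by $\phi_{m,i}$. Then $v_n=0$ and
\begin{equation}\label{eq:var}
v_l=A_lv_{l+1}+B_l(\lambda_{l+1}),\qquad\text{so that}\qquad v_{m,i}\asymp V_m(\xi)\quad(m<n).
\end{equation}

\begin{lem}\label{lem:fourier}
There are $\eta,\delta>0$ such that, for $m<n$ and $\xi\in[-\pi,\pi]^d$:
\begin{itemize}
\item[(i)] if $V_m\le\eta$, then $\log\phi_m=\ii\lambda_m-\frac12v_m+O(V_m^{3/2})$;
\item[(ii)] $|\phi_m|_\infty\le(1+V_m)^{-\delta}$.
\end{itemize}
\end{lem}

\begin{proof}
(i) For $m\le l\le n$ we have $V_l\le\eta$, $\|\lambda_l\|\le V_l^{1/2}$ and $|\phi_{l,i}e^{-\ii\lambda_{l,i}}-1|\le v_{l,i}/2$. So $\psi_l=\log\phi_l$ is well defined and equals $\ii\lambda_l+O(V_l)$. Expanding $\psi_l=\Psi_l(\psi_{l+1})$ to second order, we get
\[
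\psi_l=A_l\psi_{l+1}-\tfrac12B_l(\lambda_{l+1})+O(V_{l+1}^{3/2}).
\]
Hence $r_l=\psi_l-\ii\lambda_l+\frac12v_l$ satisfies $r_n=0$ and $r_l=A_lr_{l+1}+O(V_{l+1}^{3/2})$. By \eqref{eq:rho} and \eqref{eq:V},
\[
|r_m|\le C\sum_{l>m}\frac{\rho_l}{\rho_m}V_l^{3/2}\le CV_m^{3/2}\sum_{l>m}\Big(\frac{\rho_m}{\rho_l}\Big)^{1/2}\le CV_m^{3/2}.
\]

(ii) If $V_m\le\eta$ and $\eta$ is small, (i) gives $|\phi_m|_\infty\le e^{-cV_m}$. Suppose that $V_m>\eta$. We claim that $V_l\le C$ and $|\phi_l|_\infty\le1-c$ for some $l\in[m,n-1]$. If $\|\xi\|^2>\eta/C_0$, take $l=n-1$ and use that the offspring laws give mass at least $c$ to $\be$ and to each $\be+\be_j$. Otherwise $V_{n-1}\le\eta$, so there is $l$ with $\eta/C_0<V_l\le\eta$, and (i) applies at $l$. This proves the claim. Now \eqref{eq:contract} gives $|\phi_m|_\infty\le(1-c)^{l-m+1}$, while $1+V_m\le C^{l-m+1}$ by \eqref{eq:V}.
\end{proof}

\begin{lem}\label{lem:llt}
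There is an integer $K$ such that the following hold for $m\le n$ and $a\in\N^d$.
\begin{itemize}
\item[(i)] If $|k|\ge K$, then $\P_{m,k}(N_n=a)\le C/\Delta_m$.
\item[(ii)] If $|k|\ge2K$, then $\P_{m,k}(N_n=a)\le C\,2^{|k|}e^{-c|a|\rho_m/\rho_n}/\Delta_m$.
\item[(iii)] If $b$ is a profile with $b_n=a$ and $|b_m|\ge K$, then
\[
\P_{m,\lceil b_m\rceil}(N_n=a)\ge c\,|b_m|^{-d/2}/\Delta_m.
\]
\end{itemize}
\end{lem}

\begin{proof}
The case $m=n$ is immediate, so let $m<n$. We start from
\begin{equation}\label{eq:inversion}
\P_{m,k}(N_n=a)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{-\ii a\cdot\xi}\phi_m(\xi)^k\,d\xi .
\end{equation}
If $\delta K\ge d$, Lemma \ref{lem:fourier}(ii) gives (i).

For (ii), split the ancestors into two groups of size at least $K$. One group has at least $|a|/2$ descendants at time $n$. Bound the probability of this by Lemma \ref{lem:moments}, and apply (i) to the other group.

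For (iii), let $k=\lceil b_m\rceil$ and note that $a\cdot\xi=b_m\cdot\lambda_m$. The region $\{V_m>\eta\}$ contributes at most $C(1+\eta)^{-\delta|k|}/\Delta_m$ to \eqref{eq:inversion}. On $\{V_m\le\eta\}$, the integrand is
\[
\exp\big(\ii(k-b_m)\cdot\lambda_m-\tfrac12k\cdot v_m+O(|k|V_m^{3/2})\big).
\]
Change variables so that $\|\zeta\|^2=|k|V_m(\xi)$. Then $k\cdot v_m\asymp\|\zeta\|^2$, and the integrand differs from $e^{-k\cdot v_m/2}$ by at most $C|k|^{-1/2}(\|\zeta\|+\|\zeta\|^3)e^{-c\|\zeta\|^2}$. The integral is therefore at least $(c-C|k|^{-1/2})|k|^{-d/2}/\Delta_m$. It remains to take $K$ large.
\end{proof}

\section{The new martingales}\label{sec:new}

\subsection{Construction}

Fix an infinite orbit $x$, and let
\[
\cH=\Big\{(\lambda_l)_{l\ge0},\ \lambda_l=A_l\lambda_{l+1},\ \sum_l\rho_l\|\lambda_l\|^2<+\infty\Big\}.
\]
As $\lambda_n$ determines $\lambda_0,\dots,\lambda_{n-1}$, we have $\dim\cH\le d$. For $\lambda\in\cH$, the martingale $N_n\cdot\lambda_n$ is bounded in $L^2$ by \eqref{eq:var}. Its limit $W(\lambda)$ defines a random element $W$ of the dual space $\cH^*$.

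A limit point of $(A_{l,n}\un/\rho_n)_l$ as $n\to+\infty$ is an element $\varpi$ of $\cH$, with $\varpi_l\asymp\un/\rho_l$. It satisfies $b_l\cdot\varpi_l=\theta$ for the profile $b$ with $|b_0|=\theta$. This profile defines $w_\theta\in\cH^*$ by
\[
w_\theta(\lambda)=b_l\cdot\lambda_l=\theta\,\nu(x_0)\cdot\lambda_0 .
\]
It belongs to the half-space $O=\{w\in\cH^*,\ w(\varpi)>0\}$.

\begin{lem}\label{lem:density}
Under $\P_{m,k}$, $k\ne0$, the vector $W$ has a density $p_{m,k}$ that is continuous on $O$. For $w\in O$, the function $x_m^kp_{m,k}(w)$, extended by $0$ at $k=0$, is $F$-harmonic. If $K'\ge2K$ and $\tau$ is the first time at which $|N|\ge K'$, then
\begin{equation}\label{eq:stop}
p_{m,k}(w)=\E_{m,k}\big[p_{\tau,N_\tau}(w)\big],\qquad w\in O.
\end{equation}
Finally, $p_{0,\be}(w_\theta)>0$ for every $\theta>0$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:fourier} to $\xi=\lambda_n$ and let $n\to+\infty$. Its conclusions then hold for the characteristic function of $W$ on all of $\cH$, with the positive definite form $V_{m,\infty}$ in place of $V_m$. By \eqref{eq:V}, the determinant of this form is at least $C^{-m-1}$, for a suitable choice of Lebesgue measure. By Fatou's lemma, $\E_{m,\be_i}[e^{c\rho_mW(\varpi)}]\le2$. The proof of Lemma \ref{lem:llt}, with the integral taken over $\cH$, now shows that $p_{m,k}$ exists and is continuous on $\cH^*$ for $|k|\ge K$, and that
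\begin{equation}\label{eq:pbounds}
p_{m,k}\le C^{m+1}\ \ (|k|\ge K),\qquad p_{m,k}(w)\le C^{m+1}2^{|k|}e^{-c\rho_mw(\varpi)}\ \ (|k|\ge2K).
\end{equation}
It also shows that $p_{m,\lceil b_m\rceil}(w_\theta)>0$ for $m$ large.

Let $|k|<K'$. As $\tau$ is a.s.\ finite, $\sum_{l>m}\E_{m,k}[\un_{\tau=l}\,p_{l,N_l}(w)]$ is a density of $W$, and its terms are continuous. On $\{\tau=l\}$, generation $l$ has fewer than $K'$ parents, so $\P_{m,k}(\tau=l,|N_l|\ge\beta\rho_l)\le2^{K'}e^{-c\beta\rho_l}$. By \eqref{eq:pbounds}, on $\{w(\varpi)\ge\theta_0\}$ the $l$-th term is at most
\[
C^{l+1}\big(2^{\beta\rho_l}e^{-c\theta_0\rho_l}+2^{K'}e^{-c\beta\rho_l}\big).
\]
Taking $\beta$ small, we see that the series converges uniformly there. This gives the continuity on $O$ and \eqref{eq:stop}.

The identity $p_{m,k}=\E_{m,k}[p_{m+1,N_{m+1}}]$ holds almost everywhere. Both sides are continuous on $O$ by \eqref{eq:pbounds}, so it holds on $O$. By \eqref{eq:tilt} this is the $F$-harmonicity. It also gives $p_{0,\be}(w_\theta)\ge\P_{0,\be}(N_m=\lceil b_m\rceil)\,p_{m,\lceil b_m\rceil}(w_\theta)>0$.
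\end{proof}

\begin{defi}\label{def:new}
For $s=\kappa+x\in\widehat\cS$ and $\theta>0$, we set
\[
g^{x,\theta}(n,k)=\frac{x_n^k\,p_{n,k}(w_\theta)}{x_{0,1}\,p_{0,\be}(w_\theta)},\qquad
h^{s,\theta}(n,z)=\sum_{0\ne k\le z}\binom zk\kappa^{z-k}g^{x,\theta}(n,k).
\]
\end{defi}

\subsection{Distribution of the penalized tree}

Under the change of measure by $s_n^{Z_n}/s_{0,1}$, an individual of type $i$ in generation $n$ has offspring $z$ with probability $q^i_zs_{n+1}^z/s_{n,i}$. Its line of descent is infinite with probability $x_{n,i}/s_{n,i}$, and the individuals with an infinite line of descent reproduce as under $\P^x$. Given the first $n$ generations, with $Z_n=z$, the density of $W$ on the survival event is thus
\[
s_n^{-z}\sum_{0\ne k\le z}\binom zk\kappa^{z-k}x_n^k\,p_{n,k}.
\]
By Bayes' formula, $h^{s,\theta}$ gives this tree conditioned on $W=w_\theta$. The next lemma shows that the backbone then follows the profile $b$ with $|b_0|=\theta$.

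\begin{lem}\label{lem:follow}
Under the law $\Q$ associated with $g^{x,\theta}$, the sequence $V_{0,n}^{-1/2}(N_n-b_n)$ is tight, and $(N_n-b_n)\cdot\lambda_n\to0$ in probability for every $\lambda\in\cH$. In particular, $g^{x,\theta}$ is expanding.
\end{lem}

\begin{proof}
By \eqref{eq:stop}, $\tau$ is $\Q$-a.s.\ finite. So we may condition on $N_m=k$ with $|k|\ge2K$, and let the constants depend on $x,\theta,m,k$. Then
\[
\Q(N_n=l\mid N_m=k)=\P_{m,k}(N_n=l)\,p_{n,l}(w_\theta)/p_{m,k}(w_\theta).
\]
Let $X=\chi(N_n,W)$ be either $V_{0,n}^{-1/2}(N_n-kA_{m,n})$ or $W(\lambda)-N_n\cdot\lambda_n$. By \eqref{eq:var}, $\E_{m,k}\|X\|^2$ is bounded in the first case and tends to $0$ in the second.

Split the ancestors into two groups of size at least $K$. Then $X$ is the sum of two independent centred terms. If $\|X\|>r$, one of them has norm larger than $r/2$, and the contribution of the other group to $W$ has a bounded density. Hence, for almost every $w$,
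\[
\sum_l\P_{m,k}(N_n=l)\,\un_{\|\chi(l,w)\|>r}\,p_{n,l}(w)\le Cr^{-2}\,\E_{m,k}\|X\|^2 .
\]
The left-hand side is lower semi-continuous in $w$, so the bound holds at $w_\theta$. It remains to note that $w_\theta(\lambda)=b_n\cdot\lambda_n$, and that $|(kA_{m,n}-b_n)\cdot\xi|=|(k-b_m)\cdot A_{m,n}\xi|\le CV_{0,n}(\xi)^{1/2}$. The last assertion is the case $\lambda=\varpi$.
\end{proof}

\subsection{Limits of Martin kernels}

The next proposition serves for both directions of Theorem \ref{thm:main}. Limits in $n$ are taken along a subsequence, which we do not relabel.

\begin{prop}\label{prop:ident}
Let $g$ be an expanding extreme point of $\cG$, with $g=\lim M_{n,a_n}$. Let $x$ be an infinite orbit and $b$ its profile with $|b_0|=\theta$. Assume one of the following.
\begin{itemize}
\item[(a)] There are pairs $(x^n,b^n)$ adapted to $(n,a_n)$, with $x^n$ $\varepsilon$-interior, such that $x^n_l\to x_l$ for every $l$ and $|b^n_0|\to\theta$.
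\item[(b)] The sequence $V_{0,n}^{-1/2}(a_n-b_n)$ is bounded, and $(a_n-b_n)\cdot\lambda_n\to0$ for every $\lambda\in\cH$.
\end{itemize}
Then $g=g^{x,\theta}$.
\end{prop}

\begin{proof}
In case (b), set $x^n=x$ and $b^n=b$. In both cases $b^n_l\to b_l$ for every $l$. We use the notation of Section \ref{sec:local} for the orbit $x^n$, with a superscript $n$ where needed.

\medskip
\emph{Step 1: the limiting objects.} For $\zeta\in\R^d$, set $\xi=V_{0,n}^{-1/2}\zeta$, so that $\sum_l\rho^n_l\|\lambda^n_l\|^2=\|\zeta\|^2$. After extraction, we have for all $\zeta$ and $l$
\[
\lambda^n_l\to(\Lambda\zeta)_l,\qquad v^n_l\to\bar v_l(\zeta),\qquad(a_n-b^n_n)\cdot\xi\to y\cdot\zeta .
\]
Here $\Lambda$ is linear, with values in $\cH$ by Fatou's lemma, $\bar v_l$ is quadratic, and $y=0$ in case (a).

Let $v^W_l(\lambda)=\sum_{j\ge l}A_{l,j}B_j(\lambda_{j+1})$ be the vector of variances of $W(\lambda)$. It satisfies $\rho_lv^W_l(\lambda)\to0$. By \eqref{eq:var}, $\bar v_l(\zeta)-v^W_l(\Lambda\zeta)$ is a nonnegative solution of $r_l=A_lr_{l+1}$. By Birkhoff's theorem,
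\[
\bar v_l(\zeta)=v^W_l(\Lambda\zeta)+\Gamma(\zeta)\varpi_l
\]
for a nonnegative quadratic form $\Gamma$. Let $E$ be its kernel. Since $\bar v_0(\zeta)\asymp\|\zeta\|^2\un$, the map $\Lambda$ is injective on $E$.

We claim that $y$ is orthogonal to $E$. Only case (b) needs a proof. For $\zeta\in E$, \eqref{eq:var} gives $\limsup_n\rho_lV_{l,n}(\xi)\le C\rho_l|v^W_l(\Lambda\zeta)|$, which tends to $0$ as $l\to+\infty$. Hence $V_{0,n}(\xi-(\Lambda\zeta)_n)\to0$, and (b) gives $y\cdot\zeta=0$.

\medskip
\emph{Step 2: a local limit theorem.} Write $\phi_m(\xi)^k=\E^{x^n}_{m,k}[\phi_L(\xi)^{N_L}]$ with $L$ large. Since $V_{L,n}(\xi)\le\|\zeta\|^2/\rho^n_L$, Lemma \ref{lem:fourier}(i) shows that every limit point of this quantity has the form
\[
\E^x_{m,k}\Big[\exp\Big(N_L\cdot\big(\ii(\Lambda\zeta)_L-\tfrac12\bar v_L(\zeta)+O(\rho_L^{-3/2})\big)\Big)\Big],
\]
with an integrand of modulus at most $1$. As $|N_L|/\rho_L$ is a.s.\ bounded, letting $L\to+\infty$ gives
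\[
\phi_m(\xi)^k\longrightarrow\E^x_{m,k}\big[e^{\ii W(\Lambda\zeta)-\frac12\Gamma(\zeta)W(\varpi)}\big].
\]
Moreover $a_n\cdot\xi\to w_\theta(\Lambda\zeta)+y\cdot\zeta$. For $|k|\ge K$, Lemma \ref{lem:fourier}(ii) and \eqref{eq:V} allow dominated convergence in \eqref{eq:inversion}. Therefore
\begin{equation}\label{eq:lltlimit}
\Delta_0\,\P^{x^n}_{m,k}(N_n=a_n)\longrightarrow\bar p_{m,k}(y),
\end{equation}
where $\bar p_{m,k}$ is the continuous density, under $\P^x_{m,k}$, of
\[
Y=(W-w_\theta)\circ\Lambda+W(\varpi)^{1/2}G .
\]
Here $G$ is an independent centred Gaussian vector with covariance $\Gamma$.

\medskip
\emph{Step 3: extremality.} Let $U$ be a small ball, centred at $w_\theta$ and with closure in $O$, of the affine space $\{w,\ w=w_\theta\text{ on }\Lambda E\}$. If this space is a point, integrals over $U$ are evaluations.

The component of $Y$ on $E$ is the image of $W-w_\theta$ by a linear surjection, and that of $y$ is $0$. Given $W=w\in O$, the component of $Y$ on $E^\perp$ has a positive Gaussian density, jointly continuous in $w$ and in its argument. Estimating the probability that $Y$ lies in a small ball around $y$, we get
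\[
\bar p_{m,k}(y)\ge c_U\int_Up_{m,k}(w)\,dw\qquad(|k|\ge K),
\]
with $c_U>0$ independent of $(m,k)$.

Since $g$ is expanding, $g(m,k)>0$ for some $|k|\ge K$. By \eqref{eq:kernel} and \eqref{eq:lltlimit}, $\Delta_0\P^{x^n}_{0,\be}(N_n=a_n)$ is then bounded. So there is $c_U'>0$ such that, for all $m$ and $|k|\ge K$,
\[
g(m,k)\ge c_U'\,g_U(m,k),\qquad\text{where}\quad g_U(m,k)=x_m^k\int_Up_{m,k}(w)\,dw .
\]
This extends to all $k$, by \eqref{eq:stop} and optional stopping for the nonnegative $\P^x$-martingale $g(l,N_l)/x_l^{N_l}$. The function $g_U$ is $F$-harmonic and non-zero by Lemma \ref{lem:density}. As $g$ is extremal, $g=g_U/g_U(0,\be)$. Shrinking $U$ to $w_\theta$ gives $g=g^{x,\theta}$.
\end{proof}

\begin{prop}\label{prop:extremal}
The functions $g^{x,\theta}$ are extremal and pairwise distinct.
\end{prop}

\begin{proof}
Let $\Q$ be associated with $g^{x,\theta}$. By Lemma \ref{lem:follow}, $g_\infty$ is a.s.\ expanding. Along a deterministic subsequence, the convergences of that lemma hold a.s.\ for a basis of $\cH$. By tightness, almost every path has a further subsequence along which $a_n=N_n$ satisfies (b). Proposition \ref{prop:ident} gives $g_\infty=g^{x,\theta}$ a.s., so $g^{x,\theta}$ is extremal.

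\medskip
Suppose now that $g^{x,\theta}=g^{x',\theta'}$ with $x\ne x'$. Let $b,b'$ be the two profiles, and let the constants depend on $\theta,\theta'$. The bounded sequence $\delta_l=\log x'_l-\log x_l$ satisfies $\delta_l=\Psi_l(\delta_{l+1})$. By H\"older's inequality, $\cK-\kappa$ is convex in logarithmic coordinates. So the Hessian of $\Psi^i_l$ is comparable to the identity on the segment $[0,\delta_{l+1}]$, and
\[
\delta_l-A_l\delta_{l+1}\asymp\|\delta_{l+1}\|^2\un .
\]
Set $\sigma_n=-b_n\cdot\delta_n$. Then $\sigma_{l+1}-\sigma_l\asymp\rho_{l+1}\|\delta_{l+1}\|^2$, and $\sigma_l\to0$ as $l\to-\infty$. Hence $\sigma_n$ is non-decreasing and eventually positive. Also $|\delta_l-A_{l,n}\delta_n|\le C\sigma_n/\rho_l$ for $l\le n$, which gives
\[
\sum_{l=L}^n\rho_l\,\|A_{l,n}\delta_n/\sigma_n\|^2\le C\,\frac{\sigma_n-\sigma_{L-1}}{\sigma_n^2}+\frac C{\rho_L}\cdot
\]
For $L=0$ the right-hand side is bounded for large $n$. As $L\to+\infty$ it tends to $0$ uniformly in $n\ge L$, whether $(\sigma_n)$ is bounded or not. So, along a subsequence, $V_{0,n}(\delta_n/\sigma_n-\lambda_n)\to0$ for some $\lambda\in\cH$. Lemma \ref{lem:follow} then gives $(N_n-b_n)\cdot\delta_n=o(\sigma_n)$ in $\Q$-probability.

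Exchanging the roles of $x$ and $x'$, we find that $\sigma'_n=b'_n\cdot\delta_n$ is eventually positive, and that $(N_n-b'_n)\cdot\delta_n=o(\sigma_n')$ along a further subsequence. Subtracting yields $\sigma_n+\sigma_n'=o(\sigma_n+\sigma_n')$, which is absurd. Hence $x=x'$. Finally $\theta=\theta'$, since both are the limit of $N_n\cdot\varpi_n$.
\end{proof}

\section{There is no other extremal martingale}\label{sec:all}

To apply Proposition \ref{prop:ident}(a), we must show that the proportions of the types do not degenerate, and that $|b^n_0|$ tends neither to $0$ nor to infinity. Excessive growth is excluded by the next lemma, proved in the appendix. It compares the cost of reaching a large population with the cost of reaching a smaller one in more time. It is the only place where $J$ is used.

\begin{lem}\label{lem:forest}
For all $r,j,R\ge1$, with $r,j$ integers, there is a number $D=D(r,j,R)\ge1$ such that, for every orbit ending at a time $n$:
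\begin{itemize}
\item[(i)] if $|k|=r$, $m+j\le n$ and $\beta>0$, then
\[
\min\big(e^{-\beta R},\ \P_{m,k}(|N_{m+j}|\ge R)\big)\le C^re^{-c_\beta DR};
\]
\item[(ii)] if $j<l<n$ and $z\in\N^d$ with $1\le|z|\le R$, then
\[
\P_{0,\be}(N_l=z)\ge c_r\,e^{-CD|z|-Cl}.
\]
\end{itemize}
The positive constants $c_\beta$ and $c_r$ depend only on $q$ and on their index.
\end{lem}

\subsection{The proportions of the types}

We first need a rough lower bound that does not require the orbit to be interior.

\begin{lem}\label{lem:rough}
Let $L\ge1$ and $\delta>0$. If $|a|$ is large enough and $(x,b)$ is adapted to $(n,a)$, there is $k\ne0$ such that
\[
|k|\le|b_{n-L}|+\delta|a|\qquad\text{and}\qquad\P_{n-L,k}(N_n=a)\ge e^{-\delta|a|}.
\]
\end{lem}

\begin{proof}
Here the constants may depend on $L$. Take $\beta$ small and let $I=\{j,\ a_j<\beta|a|\}$, so that $x_{n,j}\le C\beta$ for $j\in I$. Start from $k'=\lfloor(1-\sqrt\beta)b_{n-L}\rfloor$ at time $n-L$. Each ancestor has, with probability at least $1-C\beta$, no descendant at time $n$ with type in $I$. We condition all the ancestors on this event. This has probability at least $e^{-C\beta|a|}$.

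The families remain independent, with bounded second moments. The conditional mean of $N_n$ is at most $(1-\sqrt\beta/2)a$. By the Cauchy-Schwarz inequality, that of $|N_n|$ is at least $(1-C\sqrt\beta)|a|-C$. For $|a|$ large, Chebyshev's inequality shows that $N_n\le a$ and $|a-N_n|\le C\sqrt\beta|a|$ with conditional probability at least $1/2$. So there is $z\le a$ with $|z|\le C\sqrt\beta|a|$ and
\[
\P_{n-L,k'}(N_n=a-z)\ge\tfrac12(|a|+1)^{-d}e^{-C\beta|a|}.
\]
Add $|z|$ ancestors of type $1$, each with a single line of descendants, the lines ending with the types prescribed by $z$. Since $x_{n,j}\ge cz_j/|a|$, this has probability at least
\[
\prod_j(cz_j/|a|)^{z_j}\ge e^{-C\sqrt\beta\log(1/\beta)|a|}.
\]
It remains to take $k=k'+|z|\be$, with $\beta$ small enough.
\end{proof}

\begin{lem}\label{lem:balanced}
There is $\varepsilon>0$ such that, for every expanding $g$, with positive $\Q_g$-probability we have $N_n\ge\varepsilon|N_n|\un$ for infinitely many $n$.
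\end{lem}

\begin{proof}
\emph{Step 1.} We show that, for some $\beta>0$,
\begin{equation}\label{eq:nojump}
\Q_g\big(|N_n|\ge n^2,\ |N_{n-2}|<\beta|N_n|\big)\longrightarrow0 .
\end{equation}
Let $m=L+1$, with $L$ to be chosen, and fix $k$. Let $|a|\ge n^2$, and let $(x,b)$ be adapted to $(n,a)$. Then
\[
\Q_g\big(N_m=k,\ |N_{n-2}|<\beta|a|\bigm|N_n=a\big)\le\frac{\P_{m,k}(|N_{n-2}|<\beta|a|,\ N_n=a)}{\P_{0,\be}(N_n=a)}\cdot
\]
By Lemma \ref{lem:moments}, the numerator is at most $2^{\beta|a|}e^{-c|a|}\le e^{-c|a|/2}$ for $\beta$ small. It is also at most $\P_{m,k}(|N_n|\ge|a|)$. By Lemma \ref{lem:forest}(i), it is at most $C^{|k|}e^{-c_1D|a|}$, where $D=D(|k|,n-m,|a|)$ and $c_1$ depends only on $q$.

By Lemma \ref{lem:rough}, and Lemma \ref{lem:forest}(ii) at time $n-L$, the denominator is at least
\[
c_{|k|}\exp\Big(-CD\big((1+c)^{-L}+\delta\big)|a|-Cn-\delta|a|\Big).
\]
For $L$ large and $\delta$ small, the ratio is $O(e^{-c_1|a|/2+Cn})$, which tends to $0$ uniformly in $a$. Since $N_m$ is a.s.\ finite, \eqref{eq:nojump} follows.

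\medskip
\emph{Step 2.} Let $C_1=\max(2,1/\beta)$. We claim that $\Q_g(|N_n|\le C_1|N_{n-2}|)\ge1/4$ for infinitely many $n$. If $\Q_g(|N_n|\ge n^2)\ge1/2$ infinitely often, this follows from \eqref{eq:nojump}. Otherwise $\Q_g(|N_{2n}|<4n^2)>1/2$ for large $n$. On this event only $O(\log n)$ indices $l\in(n,2n]$ satisfy $|N_l|>2|N_{l-2}|$, and the claim follows by averaging over $l$.

\medskip
\emph{Step 3.} Given $N_{n-2}=k$ and $N_n=a$, the vector $N_{n-1}$ is distributed as the middle generation of a forest of height $2$, from $k$ to $a$, chosen proportionally to its weight. Suppose that $|a|\le C_1|k|$. Condition also on the shape of the forest and on the types in its first and last generations. The types of the different sibling groups of the middle generation are then independent.

At least half of the roots have at most $2C_1$ grandchildren. For such a root, only finitely many positive weights are involved, so its first child has each type with probability at least $c$. Hence, with probability tending to $1$ as $|k|\to+\infty$, every coordinate of $N_{n-1}$ is at least $c|k|/4\ge c|N_{n-1}|/(4C_1)$. As $g$ is expanding, Step 2 and Fatou's lemma conclude.
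\end{proof}

\subsection{The growth rate}

\begin{lem}\label{lem:theta}
Let $g\in\cG$ be expanding. Suppose that $g=\lim M_{n,a_n}$ along a subsequence, with $|a_n|\to+\infty$ and $a_n\ge\varepsilon|a_n|\un$. If $(x^n,b^n)$ is adapted to $(n,a_n)$, then $|b^n_0|$ stays in a compact subset of $(0,+\infty)$.
\end{lem}

\begin{proof}
We drop the index $n$ from $a,x,b$ and write $\theta=|b_0|$. The orbits are $c\varepsilon$-interior, so Section \ref{sec:local} applies. By \eqref{eq:kernel}, $g(m,k)=0$ as soon as $\P_{m,k}(N_n=a)/\P_{0,\be}(N_n=a)\to0$ along a subsequence.

\medskip
Suppose that $\theta\to0$ along a subsequence. Let $l$ be the first time at which $|b_l|\ge K$. Then $l\to+\infty$ and $|b_l|\le CK$, so $l<n$ eventually. Following a single line up to time $l-1$ and using Lemma \ref{lem:llt}(iii), we get $\P_{0,\be}(N_n=a)\ge c^l/\Delta_l$.

As $|a|\le C\rho_n/\rho_l$, Lemma \ref{lem:moments} gives $\P_{m,\be_i}(|N_n|\le|a|)\le C(1-c)^{l-m}$. Apply this to all the ancestors but $K$, and Lemma \ref{lem:llt}(i) to the remaining ones. Since $\Delta_m\ge\Delta_l$,
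\[
\P_{m,k}(N_n=a)\le C\big(C(1-c)^{l-m}\big)^{|k|-K}/\Delta_l .
\]
So $g(m,k)=0$ for all $m$ once $|k|$ exceeds a constant. This is impossible, as $g$ is expanding.

\medskip
Suppose that $\theta\to+\infty$ along a subsequence. Fix $m>L$ and $|k|\ge2K$, with $L$ to be chosen independently of $(m,k)$. For a small $\beta>0$, let $\tau$ be the first time $l\ge m$ at which $|N_l|\ge\beta|b_l|$. For $\theta$ large, $m<\tau\le n$ on $\{N_n=a\}$. We bound $\P_{m,k}(\tau=l,N_n=a)$ in two ways.
\begin{itemize}
\item By Lemma \ref{lem:llt}(ii) at time $l-1$, it is at most
\[
C2^{\beta|b_{l-1}|}e^{-c|b_{l-1}|}/\Delta_{l-1}\le Ce^{-c'|b_l|}/\Delta_l .
\]
\item By Lemma \ref{lem:llt}(i) at time $l$, it is at most $C\,\P_{m,k}(|N_l|\ge\beta|b_l|)/\Delta_l$.
\end{itemize}
With $D=D(|k|,l-m,\beta|b_l|)$, Lemma \ref{lem:forest}(i) then gives
\[
\P_{m,k}(\tau=l,N_n=a)\le C^{|k|}e^{-c_1D|b_l|}/\Delta_l,
\]
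where $c_1$ does not depend on $L$, $m$ or $k$.

For $\theta$ large, $z=\lceil b_{l-L}\rceil$ satisfies $|z|\le2(1+c)^{-L}|b_l|$, which is at most $\beta|b_l|$ if $L$ is large. Moreover $l-m<l-L<n$. Lemma \ref{lem:forest}(ii) and Lemma \ref{lem:llt}(iii), both at time $l-L$, give
\[
\P_{0,\be}(N_n=a)\ge c\,c_{|k|}\exp\big(-2CD(1+c)^{-L}|b_l|-Cl\big)\,|b_l|^{-d/2}/\Delta_{l-L}.
\]
Choose $L$ so that $2C(1+c)^{-L}\le c_1/2$. Since $\Delta_{l-L}\le C^L\Delta_l$ and $D\ge1$, we obtain
\[
\frac{\P_{m,k}(N_n=a)}{\P_{0,\be}(N_n=a)}=O\Big(\sum_{l=m+1}^n|b_l|^{d/2}e^{Cl-c_1|b_l|/2}\Big).
\]
This tends to $0$, because $|b_l|\ge\theta(1+c)^l$. So $g(m,k)=0$ for $m>L$ and $|k|\ge2K$, which is again impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:backbone} and Propositions \ref{prop:kesten} and \ref{prop:extremal}, the listed functions are extremal and distinct, and it remains to identify the expanding extreme points of $\cG$.

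Let $g$ be one of them. By Lemma \ref{lem:balanced}, there is a path $(a_n)$ such that $M_{n,a_n}\to g$, $|a_n|\to+\infty$, and $a_n\ge\varepsilon|a_n|\un$ along a subsequence. Take pairs $(x^n,b^n)$ adapted to $(n,a_n)$. By Lemma \ref{lem:theta} and the compactness of $\Sigma$, we can extract further so that $|b^n_0|\to\theta\in(0,+\infty)$ and $x^n$ converges to an infinite orbit $x$. Proposition \ref{prop:ident}(a) gives $g=g^{x,\theta}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Poisson offspring with two types}

Let $\mu_1,\mu_2>0$ with $|\mu_1-\mu_2|>1$, and
\[
f^1(s)=e^{\mu_1(s_1-1)+\mu_2(s_2-1)},\qquad f^2(s)=e^{\mu_2(s_1-1)+\mu_1(s_2-1)}.
\]
The process is super-critical and $\cS$ is an arc with $\un$ in its interior. As $f$ is injective, $\widehat\cS$ is homeomorphic to $\bigcap_nf_n(\cS)$, which is a point or an arc.

Two distinct points of $\Sigma$ are never ordered. Otherwise their images would satisfy $F(x')\ge tF(x)$ with $t>1$, and the orbit of $x'$ would be unbounded. So $t=\log(s_1/s_2)$ is a coordinate on $\cS$. The map $f$ sends it to $(\mu_1-\mu_2)(s_1-s_2)$, which is equivalent to $(\mu_1-\mu_2)t$ near $\un$. Hence a small neighbourhood $I$ of $\un$ in $\cS$ satisfies $f(I)\supset I$, and $\widehat\cS$ is a non-degenerate arc.

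For the constant orbit $s=\un$, the matrices $A_l$ are equal to the mean matrix. The space $\cH$ has dimension $2$ if $(\mu_1-\mu_2)^2>\mu_1+\mu_2$, and dimension $1$ otherwise. This is the threshold of Kesten and Stigum \cite{KS}. So, when $1<|\mu_1-\mu_2|\le\sqrt{\mu_1+\mu_2}$, conditioning the original tree on $W$ gives only one half-line of a two-parameter family of extremal martingales.

\subsection{Arbitrary dynamics}

\begin{prop}
Let $\Phi:\cP\to\cP$ be continuous and $\delta>0$. There is a super-critical offspring distribution satisfying {\rm(H1)} and {\rm(H2)} such that the restriction of $f$ to $\cS$ is topologically conjugate to a map of $\cP$ within uniform distance $\delta$ of $\Phi$.
\end{prop}

\begin{proof}
We may assume that $\Phi$ has positive coordinates. For $n\ge2$ large, the Bernstein polynomial
\[
\Phi_n(y)=\sum_{|k|=n}\frac{n!}{k_1!\cdots k_d!}\,\Phi(k/n)\,y^k
\]
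is within $\delta/2$ of $\Phi$ on $\cP$. It satisfies $|\Phi_n(y)|=|y|^n$ on $\R_+^d$, and has a fixed point $y^*>0$ in $\cP$. Let $Ts=(y^*_is_i)_i$ and, for $\beta>0$ small,
\[
f(s)=(1-\beta)\,T^{-1}\Phi_n(Ts)+\beta\,e^{|s|-d}\,\un .
\]
This is a super-critical generating function with Poisson tails, so (H1) and (H2) hold. Moreover $\kappa\to0$ as $\beta\to0$.

Fix $\eta\in(0,1)$ and take $\beta$ small. The points with $|Ts|\ge1+\eta$ have unbounded orbits, and the set $\{|Ts|\le1-\eta\}$ is stable under $f$. As the points of $\cS$ are the last points of $\cK$ on the half-lines issued from $\kappa$, we get $|Ts|\to1$ uniformly on $\cS$ when $\beta\to0$. The homeomorphism $s\mapsto T(s-\kappa)/|T(s-\kappa)|$ from $\cS$ onto $\cP$ therefore conjugates $f$ to a map that converges uniformly to $\Phi_n$.
\end{proof}

For $d=2$, choose $\Phi$ with $r\ge2$ disjoint closed intervals, the image of each one containing a neighbourhood of all of them. This property survives small uniform perturbations. The shift on $\widehat\cS$ then has topological entropy at least $\log r$, and it has periodic points of every period. By Theorem \ref{thm:main}, each of these orbits carries its own half-line of extremal martingales.

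\section{Appendix: A technical lemma on forests}

\begin{proof}[Proof of Lemma \ref{lem:forest}]
For a forest $\bt$ of height $j$, let $k_v$ be the number of children of $v$ and $z_i(\bt)$ the size of generation $i$. Set
\[
T(\bt)=\sum_{|v|<j}k_vJ(k_v),\qquad D=\inf\big\{T(\bt)/z_j(\bt),\ z_0(\bt)=r,\ z_j(\bt)\ge R\big\}.
\]
Then $1\le D<+\infty$.

\medskip
(i) Since $\kappa\le\un$, we have
\[
\sum_l\alpha^i_l\,e^{c|l|J(|l|)}t^{|l|}\le\sum_{z\ne0}q^i_z\,e^{c|z|J(|z|)}(1+t)^{|z|},
\]
which is finite for $c$ and $t$ small by (H1). As $\gamma<1$, we can choose $c$ small, and then a small multiple $y$ of $u$, so that $\sum_l\alpha^i_l\,e^{c|l|J(|l|)}y^l\le y_i$ for every $i$. By induction on $j$, summing over the typed forests with roots $k$,
\[
\sum_\bt\mathrm{weight}(\bt)\,e^{cT(\bt)}\,y^{a(\bt)}\le y^k,
\]
where $a(\bt)$ is the last generation. By \eqref{eq:tilt},
\[
\P_{m,k}(|N_{m+j}|\ge R)\le C^r\sup_{z\ge R}e^{-(cD-C)z}.
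\]
If $cD\ge2C$, this is at most $C^re^{-cDR/2}$. Otherwise $e^{-\beta R}\le e^{-\beta cDR/(2C)}$.

\medskip
(ii) Take $\bt$ with $r$ roots, $z_j(\bt)\ge R$ and $T(\bt)\le2Dz_j(\bt)$. Its last generation contains at least $z_j(\bt)/(2|z|)$ disjoint blocks of $|z|$ consecutive vertices. For a block $I$, let $\bt^I$ be the forest made of $I$ and its ancestors, and let $k^I_v$ be its degrees. Since $J$ is non-decreasing,
\[
T(\bt^I)\le jJ(1)+J(1)\sum_{i<j}\big(z_i(\bt^I)-1\big)+2\sum_{v\in\bt^I,\,|v|<j}(k^I_v-1)J(k_v).
\]
Two consecutive vertices of a generation belong together to at most one of the forests $\bt^I$. Summing over the blocks therefore gives
\[
\sum_I\big(T(\bt^I)-jJ(1)\big)\le J(1)\sum_{i<j}z_i(\bt)+2T(\bt)\le3T(\bt).
\]
So some block satisfies $T(\bt^I)\le jJ(1)+12D|z|$.

Graft the roots of this forest, of which there are at most $r$, on the last vertex of a line of $l-j$ vertices. We obtain a tree of height $l$ with $T\le lJ(1)+rJ(r)+12D|z|$. Give the types $z$ to its last generation, and type $1$ to the other vertices. By (H1), $\Pi_l(\be,z)\ge e^{-CT}$. As $l<n$, we have $x_l\ge c\un$, and \eqref{eq:tilt} gives the result.
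\end{proof}

\end{document}
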